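# A short proof that well-behaved global synchronization protocols are well-structured

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jaber, Jacobs, Wagner, Kulkarni and Samanta proved that well-behaved global synchronization protocols with conjunctive guards are well-structured and have computable predecessors. Their parameterized reachability problem is therefore decidable. We give a one-page proof whose only external ingredient is Dickson's lemma. To each action we attach two sets of states: a set $D$ in which all processes land, and a set $K$ in which extra processes are harmless. Apart from one trivial case, all five guard-compatibility conditions imply that processes can walk from $D$ into $K$. One construction then handles both types of action, under strong and weak conditions alike.

## 1. Known results and what is new

Parameterized safety is decidable for broadcast protocols (Esparza, Finkel and Mayr [2]). It becomes undecidable when unrestricted conjunctive guards are added (Emerson and Kahlon [3]). Jaber et al. [1] introduced *global synchronization protocols*, which generalize broadcast and rendezvous, and found conditions under which guards preserve decidability.

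Their main theorem [1, Theorem 3] says that a *well-behaved* protocol is a well-structured transition system [4, 5] with effectively computable predecessors. We follow the arXiv text, whose conditions are labelled (C1), (C2), (C1w), (C2w) and (C3w).

The proof in [1] is the only one I know, and later related results do not cover the theorem. The framework of Eichler, Jacobs and Weil-Kennedy [6] allows conjunctive guards but excludes rendezvous and reliable broadcast. Eichler and Jacobs [7] add similar actions to threshold automata and obtain decidability when the number of synchronous steps is bounded.

We keep two ideas of [1]: the order on configurations, and moving extra processes along internal transitions. The new step is Lemma 1, which reduces the hypotheses to a statement about $D$ and $K$ before any run is considered. We also describe a step by assigning roles to processes, which removes the matrix calculations.

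| Part | Proof in [1] | Proof here |
|---|---|---|
| Unguarded protocols | Proved first by matrix inequalities, with a separate estimate for maximal actions, then invoked three times | Not needed; follows as a special case |
| Compatibility with guards | Three cases by action type, argued guard by guard; two split again into strong and weak | Lemma 1, then one construction and one trivial exception |
| Conditions (C1w), (C2w) | One sentence each, saying that the argument extends | The same construction, with every move checked |
| Predecessors | Two cases, then an adaptation to guards; no bound on minimal solutions is given | One standard truncation argument, with an explicit bound |
| Well-quasi-order | A subsequence argument on top of Dickson's lemma | An instance of Dickson's lemma |

The proof also applies to a strictly larger class of protocols (Section 4).

## 2. Definitions and statement

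### Protocols

A protocol has a finite set $S$ of states, an initial state $s_0$, and finitely many actions. An action consists of:

- a *guard* $G\subseteq S$;
- a *receive map* $f:S\to S$;
- $k\ge1$ *roles* $s_i\to s_i'$, each with a source $s_i$ and a target $s_i'$;
- a type, either *$k$-sender* or *$k$-maximal*.

The word "guard" always means the guard of some action of the protocol. An action is *unguarded* if $G=S$.

A *configuration* $q\in\mathbb N^S$ counts the processes in each state. It is *initial* if all its processes are in $s_0$. It *satisfies* a guard $H$ if all its processes are in $H$.

In a *step* $q\to q'$ of an action, some processes fill distinct roles, and each moves from the source of its role to the target. Unfilled roles are *vacant*. Every other process is a *receiver* and moves from its state $t$ to $f(t)$. The step must obey three rules:

- **(S1)** $q$ satisfies $G$.
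- **(S2)** All roles are filled ($k$-sender), or at least one is filled ($k$-maximal).
- **(S3)** No receiver starts in the source of a vacant role.

Rule (S3) says that each state supplies as many senders as it can, so this is the semantics of [1].

An *internal* action is a 1-sender action with $f=\mathrm{id}$. For $X\subseteq S$, an *$X$-path* is a possibly empty sequence of internal actions, each starting where the previous one ends, whose guards all contain $X$. An internal action whose guard omits its own source can never fire, and does not count in paths.

### Well-behavedness

Fix an action and let $T=\{s_1',\dots,s_k'\}$. Call a guard $H$ *relevant* to the action if $T\subseteq H$ ($k$-sender) or $T\cap H\neq\emptyset$ ($k$-maximal). Put

$$D=T\cup f(G),\qquad K=\bigcap\{H: H\text{ is relevant}\},$$

where the empty intersection is $S$. After any step of the action, all processes are in $D$.

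In the notation of [1], $x\in K$ means $x\triangleleft T$ for a $k$-sender action, and $x\triangleleft s_i'$ for all $i$ for a $k$-maximal action. The conditions of [1] therefore read as follows. Each is quantified over all relevant guards $H$ and all $t\in G$.

- **(C1w)**, for $k$-sender actions: $f(t)\in H$, or there is an $S$-path from $f(t)$ into $K$.
- **(C2w)**, for $k$-maximal actions: the requirement in (C1w) holds, and also $T\subseteq H$.
- **(C3w)**, for internal actions: $s_1\in H$, or there is a $(G\cup K)$-path from $t$ into $K$.

The strong conditions (C1) and (C2) are (C1w) and (C2w) without the path alternative. A protocol is *well-behaved* if each action meets one of the conditions that apply to it.

### The theorem

Write $q\trianglelefteq p$ if $q\le p$ componentwise and $p$ satisfies every guard that $q$ satisfies. This is the order of [1], since $q\le p$ already implies that $q$ satisfies every guard that $p$ does.

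Let $\uparrow U$ be the upward closure of $U$ under $\trianglelefteq$. A *basis* of an upward-closed set $U$ is a finite set $B$ with $\uparrow B=U$. Let $\mathrm{Pred}(U)$ be the set of configurations with a step into $U$.

**Theorem** ([1, Theorem 3] and its consequence). *For every well-behaved protocol:*

**(a)** *The order $\trianglelefteq$ is a well-quasi-order: every infinite sequence has indices $i<j$ with $q_i\trianglelefteq q_j$.*

**(b)** *If $q\to q'$ and $q\trianglelefteq p$, then $p\to^*p'$ for some $p'$ with $q'\trianglelefteq p'$.*

**(c)** *From a finite set $B$ one can compute a basis of $\uparrow\mathrm{Pred}(\uparrow B)$.*

**(d)** *Given $s\in S$ and $m\in\mathbb N$, one can decide whether some initial configuration, of any size, reaches a configuration $q$ with $q(s)\ge m$.*

Parts (a) and (b) say that the system is well-structured.

We have made explicit two conventions that are implicit in [1]: paths do not use actions that can never fire, and (c) takes an upward closure, as in [5]. The appendix shows that the theorem is false without either convention.

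## 3. The proof

We use Dickson's lemma [8]: the componentwise order on $\mathbb N^d$ is a well-quasi-order.

**Lemma 1.** *Every action of a well-behaved protocol has one of the following properties.*

- **(R)** *From every state of $D$ there is a $D$-path into $K$.*
- **(N)** *The action is internal and $s_1\in K$.*

*Proof.* We have $T\subseteq K$, by the definition of relevance or by (C2w). So for (R) we need only consider the states $f(t)\notin K$ with $t\in G$.

Under (C1w) or (C2w), apply the condition to a relevant guard that omits $f(t)$. It gives an $S$-path from $f(t)$ into $K$.

Under (C3w), either (N) holds or some relevant guard omits $s_1$. The condition for that guard gives a $(G\cup K)$-path from $f(t)=t$ into $K$, and here $D\subseteq G\cup K$.

In both cases the path is a $D$-path. ∎

**Proof of (a).** Append to $q$ one coordinate per guard, equal to 1 if $q$ satisfies the guard and 0 otherwise. Then $\trianglelefteq$ is the componentwise order on the extended vectors, and Dickson's lemma applies. ∎

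**Proof of (b).** Let $G,D,K$ belong to the action of the step $q\to q'$. A guard satisfied by $q'$ contains the targets of all filled roles, so by (S2) it is relevant. Hence

$$\text{every guard satisfied by } q' \text{ contains } K.\tag{$*$}$$

Write $p=q+e$. Add the processes of $e$ to the step one at a time. Each fills a vacant role starting in its state if there is one, and otherwise becomes a receiver. This preserves (S2) and (S3), and (S1) holds because $q\trianglelefteq p$. We obtain a step $p\to q'+e'$, after which all processes are in $D$.

Suppose (R) holds. Move the processes of $e'$, one after another, along $D$-paths into $K$. The guard of each move contains the state of the moving process. It also contains $D$, so it is satisfied by $q'$, and by $(*)$ it contains $K$. All the other processes are in $D\cup K$, so the move is enabled. We end at $p'=q'+e''$ with all processes of $e''$ in $K$, and $(*)$ gives $q'\trianglelefteq p'$.

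Suppose (N) holds, so that $e'=e$. A guard satisfied by $q'$ contains $s_1$ by $(*)$. It is therefore satisfied by $q$, hence by $p=q+e$, and hence by $q'+e$. Thus $q'\trianglelefteq q'+e$. ∎

**Proof of (c).** Let $c\ge1$ bound all entries of the members of $B$, and let $\kappa$ be the largest number of roles of an action. Put

$$B'=\{q\in\mathrm{Pred}(\uparrow B):\text{ all entries of } q \text{ are at most } c+\kappa\}.$$

This set is computable by enumerating finitely many steps.

Consider any step $q\to q'$ with $b\trianglelefteq q'$ and $b\in B$. In each state from which more than $c$ receivers start, delete all but $c$ of them. What remains is a step $\bar q\to\bar q'$, and the entries of $\bar q$ are at most $c+\kappa$.

Every entry of $q$ or $q'$ that has decreased is still at least $c$. So $b\le\bar q'$, and the occupied states at both ends of the step are unchanged. Therefore $b\trianglelefteq\bar q'$ and $\bar q\trianglelefteq q$. Thus $\bar q\in B'$ and $q\in\uparrow B'$, so $B'$ is the required basis. ∎

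**Proof of (d).** This is the standard backward search [4, 5], included for completeness. The case $m=0$ is trivial, so let $m\ge1$. The set $U_0=\{q:q(s)\ge m\}$ is upward closed, and its members with all entries at most $m$ form a basis.

By (c) we can compute bases of the sets $U_{i+1}=U_i\cup\uparrow\mathrm{Pred}(U_i)$. By (a) this increasing chain stabilizes at some set $V$, which we detect by comparing bases.

Since $V$ is closed under predecessors, it contains every configuration that can reach $U_0$. Conversely, the set of configurations that can reach $U_0$ is upward closed, by (b) and induction on the length of a run. So it contains every $U_i$, and it equals $V$.

Any configuration below an initial one is initial. The answer is therefore yes exactly when the basis of $V$ contains an initial configuration. ∎

## 4. Two by-products

**The strong and unguarded cases.** Conditions (C1) and (C2) both say exactly that $D\subseteq K$. If every action satisfies them, all paths in the proof of (b) can be taken empty, so $p\to p'$ in a single step. Then $\mathrm{Pred}(\uparrow B)$ is itself upward closed, with basis $B'$. For an unguarded protocol, $K=S$ and $\trianglelefteq$ is $\le$. This recovers [1, Theorem 2].

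**A larger class.** Well-behavedness was used only through Lemma 1. So the theorem holds whenever every action satisfies (R) or (N). This allows guarded paths for every type of action. A footnote in [1] mentions that such an extension is possible "with more complicated conditions", but does not state one.

The class is strictly larger. Take states $x,y,z$ and three actions:

- a 1-sender action with role $x\to y$, guard $\{x\}$ and constant receive map $f\equiv z$;
- an internal action $z\to y$ with guard $\{y,z\}$;
- an internal action $y\to y$ with guard $\{y\}$.

Each has $K=\{y\}$ and $D\subseteq\{y,z\}$, so each satisfies (R). The first violates (C1w) for $H=\{y\}$, because no internal action is unguarded.

## Appendix. Both conventions are necessary

Nothing here is used in the proof. It shows that the conventions do not weaken the theorem.

**The upward closure in (c).** Take states $x,y$, an unguarded internal action $x\to y$, and an internal action $y\to y$ with guard $\{y\}$. Both satisfy (C1w). Writing configurations as sums of states, $\mathrm{Pred}(\uparrow\{y\})$ contains $x$ but not $2x$, although $x\trianglelefteq 2x$. So this set is not upward closed and has no basis.

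**Paths must not use actions that can never fire.** This is the intended meaning in [1], which requires that the transitions "can be taken" and calls the paths "executable". If such actions were allowed in paths, (d) would fail, as the following reduction shows.

It is undecidable whether a two-counter machine halts from zero counters [9]. Given a machine, let $S_0$ consist of $s_0$, a pool state $o$, counter states $c_1,c_2$, the machine's locations, and a copy $\hat\ell$ of each location $\ell$ that has a zero test. Let $S=S_0\cup\{d\}$ for a new state $d$. Use the following actions, with guard $S_0$ unless stated otherwise.

- To start, a 1-sender action moves its sender from $s_0$ to the first location and all receivers to $o$.
- An increment of counter $i$ from $\ell$ to $\ell'$ is a 2-sender action with $f=\mathrm{id}$ and roles $\ell\to\ell'$ and $o\to c_i$. A decrement uses $c_i\to o$ instead.
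- A successful zero test of counter $i$ from $\ell$ to $\ell'$ consists of internal actions $\ell\to\hat\ell$ and $\hat\ell\to\ell'$. The second has guard $\{\hat\ell,o,c_{3-i}\}$.
- For every $x\in S_0$ there are internal actions $x\to d$ and $d\to x$.

No guard contains $d$, so entering $d$ stops the system and the actions $d\to x$ never fire. The other actions simulate the machine exactly, as long as the pool is large enough. Hence the halting location is reachable from some initial configuration if and only if the machine halts.

Each non-internal action has a location among its targets. Its only relevant guard is therefore $S_0$, and it satisfies (C1). An internal action with target $d$ has no relevant guard. For an internal action with target $s'\in S_0$, we have $G\cup K\subseteq S_0$ and $s'\in K$. If $t\to d\to s'$ counted as a path, that action would satisfy (C3w). All these protocols would then be well-behaved, contradicting (d).
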